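\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\n}{\mathbb{N}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\hyp}{\mathrm{hyp}}

\begin{document}

\title[A Short Proof of the Hyperfinite Embedding]{The Fundamental Group of a Locally Finite Graph with Ends: A Short Proof of the Hyperfinite Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $|\Gamma|$ be the end compactification of a connected, locally finite graph $\Gamma$. Goldbring and Sisto embedded $\pi_1(|\Gamma|)$, by way of an inverse limit of free groups, into the internal fundamental group of a hyperfinite graph. We give a short, self-contained proof of their theorem. The required null-homotopy is given by one formula involving the meet operation of a rooted tree, and it inherits its modulus of continuity from the loop that it contracts.
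\end{abstract}

\maketitle

\section{Introduction}

A loop in a finite connected graph is null-homotopic exactly when it lifts to a loop $a$ in the universal cover, which is a tree. The usual way to contract $a$ is to slide each of its points toward the root $o=a(0)=a(1)$. There is also another way. Let $x\wedge y$ be the last point shared by the arcs from $o$ to $x$ and from $o$ to $y$. Then the map
\begin{equation}\label{idea}
(s,t)\mapsto a(s)\wedge a(t)
\end{equation}
equals $a$ on the diagonal of the unit square and is constant on the boundary, so either half of the square is a null-homotopy.

Now let $\Gamma$ be connected and locally finite, and let $|\Gamma|$ be its compactification by ends. Collapsing each component of the part of $\Gamma$ at distance at least $n$ from a base vertex gives a finite graph $\Gamma_n$ and a map $|\Gamma|\to\Gamma_n$. For an infinite $\nu\in\n^*$ we get a hyperfinite graph $\Gamma_{\hyp}=\Gamma_\nu$. (From nonstandard analysis we need only transfer, standard parts in $[0,1]^*$, and the infinitesimal characterization of continuity; see \cite{Davis}.) The aim of this article is to use \eqref{idea} to prove the following theorem of Goldbring and Sisto.

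\begin{thm}[{\cite[Theorem 1.1]{GS}}]\label{main}
For every connected, locally finite graph $\Gamma$, there are a hyperfinite, internally connected graph $\Gamma_{\hyp}$ and an injective homomorphism $\Theta$ from $\pi_1(|\Gamma|)$ to the internal fundamental group $\pi_1(\Gamma_{\hyp})$. Furthermore, $\Theta$ is a composition of embeddings
\[
\pi_1(|\Gamma|)\hookrightarrow\varprojlim F_n\hookrightarrow\pi_1(\Gamma_{\hyp}),
\]
where each $F_n$ is a finitely generated free group.
\end{thm}

The difficulty is to contract a loop $\alpha$ in $|\Gamma|$ knowing only that its projections contract. Diestel and Spr\"ussel \cite{DS} solve the corresponding problem in the course of describing $\pi_1(|\Gamma|)$ by infinite words in the chords of a topological spanning tree. Goldbring and Sisto lift $\alpha$ to the internal universal cover of $\Gamma_{\hyp}$ and slide along geodesics. To obtain a continuous standard homotopy from this, they count edge crossings, use the counts to reparameterize the loop and all the geodesics, and give a nonstandard description of the ends. They then check continuity separately at points of $\Gamma$ and at ends.

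The embedding into an inverse limit is also an instance of an older theorem on one-dimensional continua, due to Curtis and Fort \cite{CF1,CF2}; see also Eda and Kawamura \cite{EK} and Cannon and Conner \cite[Theorem 5.11]{CC}. The shortest earlier route that we know, explained for the earring space in \cite{Brazas}, lifts the loop to an inverse limit of trees. One shows that the image of the lift is a dendrite, and then invokes the theorem that dendrites are contractible. The construction of the homotopy is thereby left to that theorem.

Sliding toward the root requires a speed, and this speed has to be chosen compatibly with the topology of the limit space. Formula \eqref{idea} involves no such choice. When $s$ varies over an interval $J$, the point $a(s)\wedge a(t)$ \emph{either does not move or stays inside $a(J)$}. This property makes no reference to lengths, so it passes from the tree to $|\Gamma|$, where it gives continuity at once. We therefore need no words, reparameterizations or dendrites, and the ends need no separate treatment.

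For example, let $\Gamma$ be the one-way infinite ladder. Let $\alpha$ run along one side of it, reach the end at time $1/2$, and return so that $\alpha(1-t)=\alpha(t)$. Our construction then yields the map $(s,t)\mapsto\alpha(\min\{s,t,1-s,1-t\})$, whose continuity is unaffected by the infinite length of $\alpha$.

We should say which ingredients are borrowed. The map $\Theta$ and its factorization come from \cite{GS}. So does the plan of lifting to the internal universal cover, using that a path in a tree covers the arc between its endpoints, and taking standard parts. Contracting loops with a meet operation is a classical device in the theory of topological semilattices \cite{Brown,Taylor}, and Lemma \ref{tree} below is a familiar property of the retraction of a tree onto an arc. What is new, as far as we know, is to use this particular contraction in the passage to the limit.

Section \ref{prelim} describes the graphs $\Gamma_n$. We prove that $\Theta$ is injective in Section \ref{emb}. In Section \ref{standard} we factor $\Theta$ and restate the argument in standard terms, and in Section \ref{appl} we recover two known results from the same proof.

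\section{Preliminaries on End Compactifications}\label{prelim}

Graphs are regarded as $1$-complexes with edges of length $1$, and may have loops and multiple edges. Homotopies of loops fix the basepoint. Throughout, $\Gamma$ is a connected, locally finite graph with a base vertex $p$.

For $n\geq1$, the points of $\Gamma$ at distance at least $n$ from $p$ form a subgraph, whose components we call the \emph{$n$-components}. A proper ray in $\Gamma$ eventually stays in one $n$-component, and two proper rays determine the same \emph{end} if these components agree for all $n$. We write $C_n(\omega)$ for the $n$-component belonging to the end $\omega$. The space $|\Gamma|$ consists of $\Gamma$, as an open subspace, together with the ends. The sets
\[
\widehat C_n(\omega):=C_n(\omega)\cup\{\omega' \mid \omega'\text{ is an end and }C_n(\omega')=C_n(\omega)\}
\]
form a basis of (not necessarily open) neighborhoods of $\omega$. We use the basic fact that $|\Gamma|$ is compact \cite[Chapter 8]{Diestel}. It is also path-connected, since a proper ray converges to its end, so we may base its fundamental group at $p$.

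Let $\Gamma_n$ be the quotient of $\Gamma$ in which each $n$-component is collapsed to a vertex. Extend the quotient map to $\theta_n:|\Gamma|\to\Gamma_n$ by sending each end $\omega$ to the image of $C_n(\omega)$.

\begin{lemma}\label{collapse}
\
\begin{enumerate}
\item $\Gamma_n$ is a finite connected graph and $\theta_n$ is continuous.
\item For $m\geq n$, there is a unique continuous map $\rho^m_n:\Gamma_m\to\Gamma_n$ with $\theta_n=\rho^m_n\circ\theta_m$.
\item If $x\neq y$ in $|\Gamma|$, then $\theta_n(x)\neq\theta_n(y)$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graph $\Gamma_n$ is connected because $\Gamma$ is. Its edges are the finitely many edges of $\Gamma$ with an endpoint at distance less than $n$ from $p$. The map $\theta_n$ is continuous on $\Gamma$ and constant on each $\widehat C_n(\omega)$.

(2) Each $m$-component lies in an $n$-component, so $\theta_n|_\Gamma$ factors uniquely and continuously through the quotient map $\theta_m|_\Gamma$. The identity also holds at the ends, as $C_m(\omega)\subseteq C_n(\omega)$.

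(3) A point of $\Gamma$ is alone in its $\theta_n$-fiber once $n$ exceeds its distance from $p$. Two distinct ends have different $n$-components for some $n$, by definition.
\end{proof}

\begin{lemma}\label{metric}
The topology of $|\Gamma|$ is induced by a metric $d$ such that $d(x,y)\leq2^{-n}$ whenever $\theta_n(x)=\theta_n(y)$.
\end{lemma}

\begin{proof}
Let $d_k$ be the path metric of $\Gamma_k$, and set
\[
d(x,y):=\sum_{k\geq1}2^{-k}\min\{1,\,d_k(\theta_k(x),\theta_k(y))\}.
\]
By parts (1) and (3) of Lemma \ref{collapse}, this is a continuous metric on the compact space $|\Gamma|$, so it induces the topology. If $\theta_n(x)=\theta_n(y)$, then the first $n$ terms vanish by part (2).
\end{proof}

\section{Embedding $\pi_1(|\Gamma|)$ into $\pi_1(\Gamma_{\hyp})$}\label{emb}

\subsection{Meets in a tree}

Let $T$ be a tree, that is, a connected graph without cycles. Any two points $x,y\in T$ are joined by a unique arc $[x,y]$, which is a point if $x=y$, and every path from $x$ to $y$ covers this arc. In particular, $[x,z]\subseteq[x,y]\cup[y,z]$. Given a root $o\in T$, the \emph{meet} $x\wedge y$ is the point defined by
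\[
[o,x]\cap[o,y]=[o,x\wedge y].
\]
Clearly $x\wedge y=y\wedge x$, $x\wedge x=x$ and $o\wedge x=o$.

\begin{lemma}\label{tree}
Let $a:[0,1]\to T$ be a path starting at $o$, let $y\in T$, and let $0\leq s\leq s'\leq1$.
\begin{enumerate}
\item The point $a(s)\wedge y$ lies in the image of $a$.
\item The points $a(s)\wedge y$ and $a(s')\wedge y$ are equal or both lie in $a([s,s'])$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $a(s)\wedge y\in[o,a(s)]\subseteq a([0,s])$.

(2) Both points lie on $[o,y]$. Suppose that they differ, and write $\{a(s),a(s')\}=\{x,x'\}$ so that $m:=x\wedge y$ is nearer to $o$ than $m':=x'\wedge y$. By the definition of the meet, the points of $[m,m']\setminus\{m\}$ lie on $[o,x']$ but not on $[o,x]$. Hence they lie on $[x,x']$. Taking closures gives $[m,m']\subseteq[x,x']\subseteq a([s,s'])$.
\end{proof}

\subsection{The Main Theorem}

We use the same symbol for a standard map and its nonstandard extension, and write $x\approx y$ when $d(x,y)$ is infinitesimal. Let $F_n:=\pi_1(\Gamma_n,\theta_n(p))$, a finitely generated free group. Fix $\nu\in\n^*\setminus\n$ and put $\Gamma_{\hyp}:=\Gamma_\nu$. By transfer, $\Gamma_{\hyp}$ is a hyperfinite, internally connected graph, its internal fundamental group $\pi_1(\Gamma_{\hyp})$ is $F_\nu$, and $\theta_\nu:|\Gamma|^*\to\Gamma_{\hyp}$ is internally continuous.

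\begin{df}
Let $\Theta:\pi_1(|\Gamma|)\to\pi_1(\Gamma_{\hyp})$ be the inclusion $\pi_1(|\Gamma|)\to\pi_1(|\Gamma|)^*$ followed by the internal homomorphism that $\theta_\nu$ induces. Thus $\Theta([\alpha])=[\theta_\nu\circ\alpha]$.
\end{df}

All that we need to know about $\theta_\nu$ is that its fibers are small, so we state the result in that form.

\begin{thm}\label{contract}
Let $(X,d)$ be a metric space, $\Lambda$ a hyperfinite, internally connected graph, and $\theta:X^*\to\Lambda$ an internally continuous map such that
\begin{equation}\label{small}
\theta(x)=\theta(y)\quad\Longrightarrow\quad x\approx y.
\end{equation}
If $\alpha:[0,1]\to X$ is a loop and $\theta\circ\alpha$ is internally null-homotopic, then $\alpha$ is null-homotopic within its own image.
\end{thm}

By Lemma \ref{metric} and transfer, the fibers of $\theta_\nu$ have diameter at most $2^{-\nu}$. The theorem therefore applies to $X=|\Gamma|$ and $\theta=\theta_\nu$, and gives the following.

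\begin{cor}\label{inj}
The homomorphism $\Theta$ is injective.
\end{cor}

\begin{proof}[Proof of Theorem \ref{contract}]
By transfer, the internal universal cover of $\Lambda$ is an internal tree $T$, and $\theta\circ\alpha$ lifts to an internal loop $a:[0,1]^*\to T$. Take $o:=a(0)=a(1)$ as the root. Again by transfer, Lemma \ref{tree} holds for $T$ and $a$.

\smallskip
{\bf Returning to $X$.} Define a function $\sigma$ from the image of $a$ to the image of the standard loop $\alpha$ by
\[
\sigma(a(u)):=\alpha(\st u),\qquad u\in[0,1]^*.
\]
To see that this is well defined, suppose that $a(u)=a(v)$. Projecting to $\Lambda$ gives $\theta(\alpha(u))=\theta(\alpha(v))$. By \eqref{small} and the continuity of $\alpha$,
\[
\alpha(\st u)\approx\alpha(u)\approx\alpha(v)\approx\alpha(\st v).
\]
The two outer points are standard, so they are equal.

\smallskip
{\bf The homotopy.} For standard $s,t\in[0,1]$, Lemma \ref{tree}(1) allows us to set
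\[
H(s,t):=\sigma\bigl(a(s)\wedge a(t)\bigr).
\]
The function $H$ is symmetric and takes values in $\alpha([0,1])$. Since $a(0)=a(1)=o$, it satisfies
\begin{equation}\label{boundary}
H(t,t)=\alpha(t),\qquad H(0,t)=H(1,t)=\alpha(0).
\end{equation}
Thus, for each $r\in[0,1]$, the function $t\mapsto H(t,rt)$ begins and ends at $\alpha(0)$. It is constant for $r=0$ and equals $\alpha$ for $r=1$. This is the required null-homotopy, provided that $H$ is continuous.

\smallskip
{\bf Continuity.} For standard $\delta\geq0$, let
\[
w(\delta):=\sup\{d(\alpha(u),\alpha(v)) \mid u,v\in[0,1],\ |u-v|\leq\delta\}.
\]
As $\alpha$ is uniformly continuous, $w(\delta)\to0$ when $\delta\to0$. Let $s\leq s'$ and $t$ be standard. Points of $[s,s']^*$ have their standard parts in $[s,s']$, so $\sigma$ maps $a([s,s']^*)$ into $\alpha([s,s'])$. By Lemma \ref{tree}(2) with $y=a(t)$, the points $H(s,t)$ and $H(s',t)$ are therefore equal or both lie in $\alpha([s,s'])$. In either case their distance is at most $w(s'-s)$. By symmetry the same holds in the second variable, and so
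\begin{equation}\label{modulus}
d\bigl(H(s,t),H(s',t')\bigr)\leq w(|s-s'|)+w(|t-t'|)
\end{equation}
for all $s,s',t,t'\in[0,1]$. Hence $H$ is continuous.
\end{proof}

\section{Connection to the standard setting}\label{standard}

\subsection{Factoring through an inverse limit of free groups}\label{factor}

The maps $\rho^m_n$ of Lemma \ref{collapse} make the groups $F_n$ into an inverse system. An element of $\varprojlim F_n$ is a standard sequence $(g_n)$, and its nonstandard extension has a $\nu$th term $g_\nu\in F_\nu$. We thus have homomorphisms
\begin{align*}
\Psi&:\pi_1(|\Gamma|)\to\varprojlim F_n, & \Psi([\alpha])&:=([\theta_n\circ\alpha])_n,\\
\Phi&:\varprojlim F_n\to\pi_1(\Gamma_{\hyp}), & \Phi((g_n)_n)&:=g_\nu.
\end{align*}

\begin{proof}[Proof of Theorem \ref{main}]
By transfer, the $\nu$th term of $\Psi([\alpha])$ is $[\theta_\nu\circ\alpha]$, which says that $\Theta=\Phi\circ\Psi$. By Corollary \ref{inj}, $\Theta$ is injective, and hence so is $\Psi$. For $(g_n)\in\varprojlim F_n$, transfer also gives $g_n=(\rho^\nu_n)_*(g_\nu)$ for every standard $n$, so $\Phi$ is injective.
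\end{proof}

\subsection{The homotopy in standard terms}

The injectivity of $\Psi$ can be proved in the same way with only a nonprincipal ultrafilter $\mu$ on $\n$. Suppose that every $\theta_n\circ\alpha$ is null-homotopic, and lift it to a loop $a_n$ in the universal cover of $\Gamma_n$, rooted at $a_n(0)$. By Lemma \ref{tree}(1), we can choose times $u_n(s,t)\in[0,1]$ at which $a_n$ visits $a_n(s)\wedge a_n(t)$. Put
\[
H(s,t):=\alpha\Bigl(\lim_{\mu}u_n(s,t)\Bigr)=\lim_\mu\alpha(u_n(s,t)).
\]
By Lemma \ref{metric}, a different choice of $u_n(s,t)$ moves $\alpha(u_n(s,t))$ by at most $2^{-n}$. So $\alpha\circ u_n$ satisfies \eqref{boundary} up to an error of $2^{-n}$ and, by Lemma \ref{tree}(2), it satisfies \eqref{modulus} up to an error of $4\cdot2^{-n}$. The limit $H$ satisfies both exactly, and contracts $\alpha$ as before.

\section{Applications}\label{appl}

Both statements in this section are known (see \cite{CC,EK}). We include them because they require no further work.

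\subsection{Subspaces}

The embedding theorems of \cite{DS,GS} are also stated for the so-called standard subspaces of $|\Gamma|$. Since our homotopy stays in the image of the loop, it handles all subspaces.

\begin{prop}
For every $Y\subseteq|\Gamma|$ and $y\in Y$, the inclusion induces an injection $\pi_1(Y,y)\to\pi_1(|\Gamma|,y)$. Consequently, $\pi_1(Y,y)$ embeds into $\varprojlim F_n$ and into $\pi_1(\Gamma_{\hyp})$.
\end{prop}

\begin{proof}
If a loop $\alpha$ in $Y$ is null-homotopic in $|\Gamma|$, then $\theta_\nu\circ\alpha$ is internally null-homotopic. By Theorem \ref{contract}, $\alpha$ is null-homotopic in its image, and hence in $Y$. The last assertion follows from Theorem \ref{main} after a change of basepoint.
\end{proof}

\subsection{Inverse limits of graphs}

The ends of $\Gamma$ played no role after Lemma \ref{collapse}, so the proof applies equally to spaces such as the Hawaiian earring and the Menger curve.

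\begin{prop}
Let $(X,x)$ be the limit of an inverse sequence of pointed, finite, connected graphs $(G_n,x_n)$ with continuous bonding maps. Then the natural homomorphism $\pi_1(X,x)\to\varprojlim\pi_1(G_n,x_n)$ is injective.
\end{prop}

\begin{proof}
The space $X$ is compact. The projections $X\to G_n$ are continuous, commute with the bonding maps, and separate points. The proof of Lemma \ref{metric} uses only these facts, so Theorem \ref{contract} applies to the projection $X^*\to G_\nu$. If a loop is null-homotopic in every $G_n$, then by transfer it is internally null-homotopic in $G_\nu$, and so it is null-homotopic in $X$.
\end{proof}

\end{document}
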